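\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\conc}{\mathcal{Q}}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The asymptotically optimal bound for the concentration function of a sum of independent random variables at arbitrary scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\conc(X,t)=\sup_x\pr(x<X\le x+t)$. How large can $\conc(X_1+\dots+X_n,L)$ be if the summands are independent and $\conc(X_i,\lambda_i)\le\alpha_i$? Sharp answers were known when all $\lambda_i$ are equal and divide $L$, and, asymptotically, for concentration at a point.

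We determine the supremum up to a factor $1+o(1)$ for all $L$, $\lambda_i$ and $\alpha_i$, assuming only that the least possible standard deviation of the sum is large compared with $\max(L,\lambda_1,\dots,\lambda_n)/\min\alpha_i$. More generally, each $\conc(X_i,\cdot)$ may be bounded by a prescribed function. The supremum is asymptotically attained by variables of least variance near a common lattice, whose span depends on the arithmetic of the scales. If no $\lambda_i$ is much smaller than $L$, it is asymptotic to
\[
\sup_{h>0}\ \lceil L/h\rceil\Big(2\pi\sum_i w(\alpha_i,\lceil\lambda_i/h\rceil)\Big)^{-1/2}
\]
for an elementary function $w$. In general the lattice has to be blurred by Gaussian noise.
\end{abstract}

\section{Introduction}

The \emph{concentration function} of a real random variable $X$ is $\conc(X,t)=\sup_x\pr(x<X\le x+t)$, $t>0$. Open intervals give the same supremum. We use the same notation for finite measures.

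Let $S=X_1+\dots+X_n$ be a sum of independent random variables with
\begin{equation}\label{eq.single}
\conc(X_i,\lambda_i)\le\alpha_i,\qquad i=1,\dots,n.
\end{equation}
How large can $\conc(S,L)$ be? The question goes back to Doeblin and L\'evy \cite{dl} and Kolmogorov \cite{kolm}. The inequalities of Rogozin \cite{rog}, Esseen \cite{esseen}, Kesten \cite{kesten}, Postnikova and Yudin \cite{py} and Miroshnikov and Rogozin \cite{mr} allow different scales $\lambda_i$, but they lose at least a constant factor.

The known optimal bounds concern a single scale. Extending the theorems of Erd\H{o}s \cite{erdos} and Leader and Radcliffe \cite{lr}, Ju\v{s}kevi\v{c}ius \cite{tj} solved the problem exactly when $\lambda_1=\dots=\lambda_n$ and $L/\lambda_1$ is an integer; see \cite{jk} for an asymptotic version for vectors. The extremal distributions there are symmetric. Kurauskas \cite{kur} recently solved the problem asymptotically for concentration at a point. There the extremal distributions are in general not symmetric, and the proof is entirely different. To our knowledge, the asymptotically optimal bound for unequal scales has not been found before.

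We find this bound for all scales, under one condition which ensures that individual summands are negligible. It costs nothing to allow more general constraints. Let $0<L\le\Lambda$ and $\alpha\in(0,1]$, and let $q_1,\dots,q_n:(0,\Lambda]\to[\alpha,1]$ be arbitrary functions. Call independent random variables $X_1,\dots,X_n$ \emph{admissible} if
\[
\conc(X_i,t)\le q_i(t)\quad\mbox{for all $i$ and all } t\in(0,\Lambda].
\]
Condition (\ref{eq.single}) is the case where $q_i(t)=\alpha_i$ for $t\le\lambda_i$ and $q_i(t)=1$ otherwise, with $\Lambda=\max(L,\lambda_1,\dots,\lambda_n)$ and $\alpha=\min\alpha_i$. Taking extrema over admissible sequences, define
\[
M=\sup\conc(X_1+\dots+X_n,L),\qquad V=\inf\sum_i\Var X_i .
\]

The answer involves a span $h>0$ and a blur $\sigma\ge0$. With $\gamma$ a standard normal variable, put
\begin{align*}
\theta(h,\sigma)&=h\sup_x\sum_{j\in\Z}\pr(x<jh+\sigma\gamma\le x+L),\\
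V(h,\sigma)&=\inf\Big\{\sum_i\Var Y_i:\ (Y_i)\mbox{ admissible},\ \sum_i\E\dist(Y_i,h\Z)^2\le\sigma^2\Big\}.
\end{align*}
The first quantity measures what is gained by keeping the sum near $h\Z$. The second is the variance needed to do so. Neither involves the convolution of the summands.

\begin{theorem}\label{thm.main}
For every $\delta>0$ there is $N_0(\delta)$ such that if $V\ge N_0(\delta)(\Lambda/\alpha)^2$, then
\[
(1-\delta)M^*\le M\le(1+\delta)M^*,\quad\mbox{where}\quad
M^*=\sup_{0<h\le2\Lambda,\ \sigma\ge0}\ \frac{\theta(h,\sigma)}{\sqrt{2\pi V(h,\sigma)}}.
\]
\end{theorem}

The threshold depends on $\delta$ alone. In particular, $\Lambda/L$ and $1/\alpha$ may be arbitrarily large.

The formula becomes explicit for the constraints (\ref{eq.single}) when no $\lambda_i$ is much smaller than $L$. For $a\in(0,1]$ let $k=\lfloor1/a\rfloor$ and define $p$ by $\frac pk+\frac{1-p}{k+1}=a$. For a positive integer $\ell$ put
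\[
v(a)=\frac{p(k^2-1)+(1-p)k(k+2)}{12},\qquad
w(a,\ell)=\ell^2v(a)+\frac{p(1-p)}4\,\mathbf 1_{\{\ell\text{ odd}\}}.
\]
We will see that $V=\sum\lambda_i^2v(\alpha_i)$, and that $w(a,\ell)$ is the least variance of an integer random variable $Z$ with $\conc(Z,\ell)\le a$.

\begin{theorem}\label{thm.explicit}
For all $\delta,K>0$ there is $N_0(\delta,K)$ with the following property. For the constraints (\ref{eq.single}), if $\min\lambda_i\ge L/K$ and $V\ge N_0(\delta,K)(\Lambda/\alpha)^2$, then
\[
(1-\delta)M^\circ\le M\le(1+\delta)M^\circ,\quad\mbox{where}\quad
M^\circ=\sup_{h>0}\frac{\lceil L/h\rceil}{\sqrt{2\pi\sum_i w(\alpha_i,\lceil\lambda_i/h\rceil)}}.
\]
\end{theorem}

The case $\alpha_i=\frac12$ asymptotically solves the Littlewood--Offord problem with unequal lower bounds on the coefficients.

\begin{corollary}\label{cor.lo}
Let $\varepsilon_i$ be independent and uniform on $\{0,1\}$. If $L/\min\lambda_i$ is bounded and $\sum\lambda_i^2/\max\lambda_i^2\to\infty$, then
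\[
\sup_{|a_i|\ge\lambda_i}\conc\Big(\sum_i a_i\varepsilon_i,L\Big)
\sim\sqrt{\frac2\pi}\ \sup_{h>0}\frac{\lceil L/h\rceil}{\sqrt{\sum_i\lceil\lambda_i/h\rceil^2}}.
\]
\end{corollary}

Let us look at some examples. Suppose first that all $\lambda_i=1$, so that only the spans $h=1/\ell$ matter.
\begin{itemize}
\item If $L$ is an integer, then $h=\frac12$ is optimal. This gives the symmetric distributions of \cite{tj}.
\item If $L=\frac13$, then $h=1$ is optimal, since $w(a,1)\le2v(a)$ and $\lceil\ell/3\rceil\le\ell/2$ for $\ell\ge2$. This gives the distributions of \cite{kur} and, under our hypothesis, the main theorem of that paper.
\item Other lengths give other extremizers. If $L=1.4$ and all $\alpha_i=0.9$, then $h=\frac13$ is optimal and $M\sim\frac{50}7(2\pi n)^{-1/2}$. The corresponding distribution has masses $0.1,0.8,0.1$ at $-\frac13,0,\frac23$.
\end{itemize}
The blur in Theorem~\ref{thm.main} can change the order of magnitude. Take all $\alpha_i=\frac12$, with $m$ scales equal to $1$ and $m^3$ scales equal to $m^{-2}$, and let $L=1/m$. Every choice with $\sigma=0$ gives $O(m^{-3/2})$, because $\theta(h,0)\le L+h$ and $4V(h,0)\ge\max(m,h^2m^3)$. The choice $h=1$, $\sigma^2=1/(4m)$ gives order $1/m$.

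Our proof uses compactness and gives no explicit $N_0$. The hypothesis excludes sums dominated by a few terms with very small $\alpha_i$, which \cite{kur} does cover for concentration at a point. We do not address the exact inequality conjectured by Ju\v{s}kevi\v{c}ius and stated in \cite{kur}.

Several ingredients have well-known origins. The counting in Section~\ref{sec.fourier} adapts the level set and sumset method of Hal\'asz \cite{halasz}, in the dual form used by Nguyen and Vu \cite{nv}. The constant $\sqrt{2\pi}$ is obtained as in the bound on the first Fourier level of a Boolean function \cite[Section 5.4]{od}. Extracting two-point components is classical \cite{kolm,mcd}. Local limits that are invariant under a closed subgroup appear, for example, in Dolgopyat \cite{dolg}.

The paper has two parts. Part I (Section~\ref{sec.one}) proves the lower bound and deduces the results above from Lemma~\ref{lem.upper}, which is the upper bound for finitely supported variables. Part II (Section~\ref{sec.two}) proves that lemma.

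\section{Part I: Main proof}\label{sec.one}

\subsection{Definitions}

Put $N=\alpha^2V/\Lambda^2$. Throughout, we consider a sequence of data $(n,L,\Lambda,\alpha,(q_i))$ with $N\to\infty$, and we suppress its index. Limits and the symbols $o$ and $O$ refer to this sequence, and \emph{fixed} means independent of the index. We pass to subsequences freely. The letters $C,c$ denote positive absolute constants. An estimate proved for every sequence of choices holds uniformly in those choices.

Set $D=N^{1/4}\Lambda/\alpha$, so that $\Lambda/\alpha=o(D)$ and $D=o(\sqrt V)$. Let $\nu=(\nu_1,\dots,\nu_n)$ be measures on $\R$, each of mass at most one. We call $\nu$ \emph{admissible} if $\conc(\nu_i,\cdot)\le q_i$ on $(0,\Lambda]$ for all $i$. Its \emph{defect} is $\sum_i(1-\nu_i(\R))$, and we define $B(\nu)\ge0$ by
\[
B(\nu)^2=\sum_i\min_{x}\int\min(|y-x|,D)^2\,d\nu_i(y).
\]
Independent variables with laws $\mu_i$ are \emph{nearly admissible} if $((1-p_i)\mu_i)$ is admissible for some $p_i\in[0,1]$ with $\sum p_i=o(N)$.

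Each of the following operations preserves the bound $\conc(\nu_i,\cdot)\le q_i$.
\begin{itemize}
\item[(A1)] Take several measures dominated by $\nu_i$, translate them so that their supports are at least $\Lambda$ apart, and add them.
\item[(A2)] If $\nu_i$ has finite support, take its image under a map $f$ with $|f(y')-f(y)|\ge\min(|y'-y|,\Lambda)$ on the support.
\end{itemize}

\subsection{Useful lemmas}

\begin{lemma}\label{lem.theta}
Write $L=kh+\rho$ with $k\ge0$ an integer and $0<\rho\le h$. Then
\[
\max\big(L,\ h\pr(|\sigma\gamma|<L/2)\big)\le\theta(h,\sigma)\le\min\big((k+1)h,\ L+h\rho/\sigma\big).
\]
Moreover, $\theta(h,0)=(k+1)h$, and $\theta(h,\sigma)/h$ is non-increasing in $h$.
\end{lemma}

\begin{proof}
The lower bounds follow by averaging over $x$ and by keeping a single term. We have
\[
\theta(h,\sigma)=kh+h\sup_x\pr(\sigma\gamma\in(x,x+\rho]+h\Z).
\]
By unimodality, the density of $\sigma\gamma$ modulo $h$ is at most $1/h+1/\sigma$. This gives the upper bounds and the value at $\sigma=0$. Finally, $f(y)=\pr(-L/2<y+\sigma\gamma\le L/2)$ satisfies $f(uy)\ge f(y)$ for $0<u\le1$. Hence $\sum_jf(ux+juh)\ge\sum_jf(x+jh)$.
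\end{proof}

The next lemma lets us discard a total mass $o(N)$ whenever we construct admissible variables.

\begin{lemma}\label{lem.repair}
Let $\nu$ be admissible with defect $o(N)$ and $B(\nu)\le B+o(\sqrt V)$. Suppose $0<h\le2\Lambda$ and $\sum_i\int\dist(y,h\Z)^2d\nu_i\le\sigma^2$. Then there are admissible variables $Y_i$ with $\sum\Var Y_i\le(1+o(1))B^2$, such that $Y_i$ lies in an interval of length $CD$ and its law is dominated by $\nu_i$ outside $h\Z$. In particular,
\begin{gather}
V\le V(h,\sigma)\le(1+o(1))B^2,\label{eq.V}\\
M^*\ge(1-o(1))\frac{\theta(h,\sigma)}{\sqrt{2\pi}B}\ge(1-o(1))\frac{L}{\sqrt{2\pi}B}.\label{eq.test}
\end{gather}
\end{lemma}

Since $\sigma$ may be arbitrarily large, the conclusions that do not mention $h$ and $\sigma$ require no closeness to a lattice.

\begin{proof}
Let $p_i=1-\nu_i(\R)$, and let $x_i$ attain the minimum in the definition of $B(\nu)$. Choose $D'\le D$ with $\Lambda/\alpha=o(D')$ and $D'^2\sum p_i=o(V)$. Keep $\nu_i$ on $[x_i-D',x_i+D']$. Divide the missing mass equally among $\lceil1/\alpha\rceil$ points of $h\Z$ that are at least $\Lambda$ away from this interval and from each other. These points can be found within distance $D'+6\Lambda/\alpha$ of $x_i$.

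The resulting variables are admissible because $q_i\ge\alpha$, and
\[
\sum_i\E(Y_i-x_i)^2\le(1+o(1))\Big(B(\nu)^2+D'^2\sum_i p_i\Big).
\]
Thus $(\sum\Var Y_i)^{1/2}\le(1+o(1))B+o(\sqrt V)$. The left side is at least $\sqrt V$, so the last term can be absorbed.
\end{proof}

\begin{corollary}\label{cor.relax}
Let $p_i\in[0,1]$ and $\sum p_i=o(N)$. Replacing each $q_i$ by $\min(1,q_i/(1-p_i))$ changes $V$ and $M^*$ by factors $1+o(1)$.
\end{corollary}

\begin{proof}
The new constraints are weaker. If laws $\mu_i$ satisfy them, then (\ref{eq.V}) applies to $((1-p_i)\mu_i)$. So $V(h,\sigma)$ changes by a factor $1+o(1)$, uniformly in $h$ and $\sigma$. It equals $V$ for large $\sigma$.
\end{proof}

The decomposition used in the next proof is that of \cite{lr,tj}.

\begin{lemma}\label{lem.one}
The least variance of a variable $Y$ with $\conc(Y,\lambda)\le a$ is $\lambda^2v(a)$. If $Y$ must take values in $h\Z$, it is $h^2w(a,\lceil\lambda/h\rceil)$.
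\end{lemma}

\begin{proof}
The quantile function $y$ of $Y$ satisfies $y(u+a)-y(u)\ge\lambda$ almost everywhere. Group the points $y(u),y(u+a),\dots$ for $0<u<a$. This represents the law of $Y$ as a mixture of uniform laws on $\lambda$-separated sets of sizes $k$ and $k+1$, with total weights $p$ and $1-p$. Conversely, every such mixture satisfies the constraint.

For a given $x$, the mean square distance from $x$ to a $\lambda$-separated set of size $j$ is least for the progression of step $\lambda$ centred at $x$. It then equals $\lambda^2(j^2-1)/12$, which proves the first claim.

For the second, scale so that $h=1$ and replace $\lambda$ by $\ell=\lceil\lambda\rceil$. If a gap exceeds $\ell$, then the points on one of its sides can be moved one unit towards $x$, shortening the gap. So progressions of step $\ell$ are again optimal. Their centres lie in $\ell(j-1)/2+\Z$. For even $\ell$, the centres for $j=k$ and $j=k+1$ can coincide. For odd $\ell$, their least distance is $\frac12$, which adds $p(1-p)/4$ to the variance.
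\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem.lower}
$M\ge(1-o(1))M^*$.
\end{lemma}

\begin{proof}
Take $h$, $\sigma$ and admissible variables that attain $M^*$ up to a factor $1+o(1)$. Discard the values at distance more than $\sigma N^{-1/4}$ from $h\Z$. Their total mass is at most $\sqrt N$. Lemma~\ref{lem.repair} now gives admissible variables $Y_i=hZ_i+W_i$, with $Z_i$ integer and each $Y_i$ in an interval of length $CD$. Writing $B^2=\sum\Var Y_i\ge V$, we have
\begin{equation}\label{eq.opt}
|W_i|\le\sigma N^{-1/4},\qquad\sum_i\E W_i^2\le\sigma^2,\qquad
M^*\le(1+o(1))\frac{\theta(h,\sigma)}{\sqrt{2\pi}B}.
\end{equation}

For a finite measure $\mu$ put $\Theta(\mu)=h\sup_x\sum_j\mu((x+jh,x+jh+L])$. This functional is monotone, sublinear and translation invariant. Convolution with a probability measure does not increase it. Its value on the law of $\sigma\gamma$ is $\theta(h,\sigma)$.

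Let $Y=\sum Y_i$, $W=\sum W_i$ and $E=\{|Y-\E Y|\le\epsilon B\}$, and let $\mu$ be the law of $W$ given $E$. Since $Y-W\in h\Z$, counting the intervals that can contain $Y$ on $E$ gives
\[
\pr(E)\,\Theta(\mu)\le(2\epsilon B+L+h)\,\conc(Y,L).
\]
If $\epsilon\to0$ slowly enough, the central limit theorem yields
\begin{equation}\label{eq.avg}
\conc(Y,L)\ge(1-o(1))\frac{\Theta(\mu)}{\sqrt{2\pi}B}.
\end{equation}
This completes the proof if $\sigma=0$.

If $\sigma>0$, then along a subsequence $((Y-\E Y)/B,(W-\E W)/\sigma)$ has a centred Gaussian limit. For $\epsilon\to0$ slowly, the second coordinate conditioned on $E$ therefore tends in law to $\tau\gamma$ for some $\tau\in[0,1]$. Fix $a>1$ and $A>1$, and add to this coordinate an independent centred normal variable of variance $a^2-\tau^2$. The density of the sum converges uniformly to that of $a\gamma$. So it is eventually at least $\varphi/a^2$ on $[-A,A]$, where $\varphi$ is the density of $\gamma$.

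Outside $[-A,A]$ we have $\varphi\le\sum_{|j|\ge A-1}\frac{\varphi(j)}{\varphi(1)}\varphi(\cdot-j)$. The properties of $\Theta$ now give
\[
\theta(h,\sigma)\le a^2\Theta(\mu)+\theta(h,\sigma)\sum_{|j|\ge A-1}\frac{\varphi(j)}{\varphi(1)}.
\]
Letting $a\to1$ and $A\to\infty$, we get $\Theta(\mu)\ge(1-o(1))\theta(h,\sigma)$.
\end{proof}

\subsection{Entry point: Proofs of the main results}

The following lemma is proved in Part II.

\begin{lemma}\label{lem.upper}
If $X_1,\dots,X_n$ are admissible and finitely supported, then $\conc(\sum X_i,L)\le(1+o(1))M^*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
It suffices to show that $M/M^*\to1$ whenever $N\to\infty$. The lower bound is Lemma~\ref{lem.lower}. Given admissible $X_i$, approximate their distribution functions uniformly by those of finitely supported variables. If the approximation is fine enough, $\conc(\sum X_i,L)$ changes by a factor $1+o(1)$. Since $q_i\ge\alpha$, the new variables also satisfy the relaxed constraints of Corollary~\ref{cor.relax} with $p_i=1/n$. Apply Lemma~\ref{lem.upper} to those constraints.
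\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.explicit}]
The expression defining $M^\circ$ is constant for $h\ge\Lambda$. By Lemma~\ref{lem.one}, $M^\circ$ is therefore the supremum in $M^*$ restricted to $\sigma=0$. So $M^\circ\le M^*$, and we must show that $M^*\le(1+o(1))M^\circ$.

Take the variables in (\ref{eq.opt}), and write $L=kh+\rho$ as in Lemma~\ref{lem.theta}. Letting the span tend to zero shows that $M^\circ\ge L/\sqrt{2\pi V}$. We may thus assume that $\theta(h,\sigma)/L-1$ is bounded away from zero. By Lemma~\ref{lem.theta}, $k$ is then bounded and $\sigma=O(h\rho/L)=O(h)=o(B)$. Hence $\sum\Var Z_i\le(1+o(1))B^2/h^2$.

Suppose $\sigma=O(\rho)$, which is automatic if $k\ge1$. Put $\eta=2\sigma N^{-1/4}=o(\rho)$ and $h'=h+\eta$. Eventually $\eta<L/K\le\lambda_i$. Thus $\ell h'<\lambda_i$ implies $\ell h+\eta<\lambda_i$ for every integer $\ell\ge0$, and so the variables $h'Z_i$ are admissible. Also $\lceil L/h'\rceil=k+1\ge\theta(h,\sigma)/h$. The span $h'$ therefore gives $M^\circ\ge(1-o(1))M^*$.

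It remains to exclude the case $k=0$, $\sigma/L\to\infty$. Here $\theta(h,\sigma)=O(hL/\sigma)$. Put $z_i=\Var Z_i$ and $u_i=\E W_i^2/\lambda_i^2$. Chebyshev's inequality, applied to $Z_i$ and to $W_i$, gives
\[
1-\alpha_i\le4(z_i+u_i),\qquad\alpha_i^{-2}\le C(1+z_i)(1+u_i).
\]
Hence $w(\alpha_i,1)\le C(1-\alpha_i)\alpha_i^{-2}\le C(z_i+u_i+z_iu_i)$. We have $\sum u_i=O(\sigma^2/L^2)$, $\max u_i=o(\sigma^2/L^2)$ and $B/h\to\infty$. Therefore
\[
\sum_i w(\alpha_i,1)=o\Big(\frac{B^2\sigma^2}{h^2L^2}\Big)=o\big((M^*)^{-2}\big).
\]
The span $\Lambda$ then gives $M^\circ/M^*\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.lo}]
Since $w(\frac12,\ell)=\ell^2/4$, the upper bound follows from Theorem~\ref{thm.explicit}. For the lower bound take $a_i=h\lceil\lambda_i/h\rceil$ with $h\le\Lambda$, and argue as for (\ref{eq.avg}) with $W=0$.
\end{proof}

\section{Part II: Proving Lemma~\ref{lem.upper}}\label{sec.two}

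Let $X_i$ be admissible and finitely supported, with laws $\mu_i$ and characteristic functions $\phi_i$. Write
\[
S=\sum_i X_i,\quad Q=\conc(S,L),\quad\phi=\prod_i\phi_i,\quad\psi_i=-\log|\phi_i|^2,\quad\psi=\sum_i\psi_i .
\]
We bound $Q$ by cutting the laws $\mu_i$ into pieces and reassembling them into measures to which (\ref{eq.test}) applies. Section~\ref{sec.fourier} proves $Q\le CM^*$ in this way. Section~\ref{sec.gaps} gives the sharp constant for a smoothed density of $S$. The remaining sections compare $Q$ with that density.

We use three classical facts.
\begin{itemize}
\item[(F1)] $Q\le CL\int_{|\xi|\le1/L}|\phi(\xi)|\,d\xi$; see \cite{esseen}.
\item[(F2)] Let $T$ be a sum of independent centred variables bounded by $b$ in absolute value, and let $\tau^2=\Var T$. The distribution functions of $T$ and $\tau\gamma$ differ by at most $Cb/\tau$ uniformly (the Berry--Esseen theorem), and by at most $Cb$ in $L^1$; see \cite{gold}. In particular, $\E\max(T,0)\le\tau/\sqrt{2\pi}+Cb$.
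\item[(F3)] For $\epsilon\in(0,1)$ there is a continuous function $\chi\ge\mathbf 1_{[0,1]}$ with $\int\chi\le1+\epsilon$ whose Fourier transform has compact support; see \cite{vaaler}.
\end{itemize}

\subsection{Large values of the characteristic function}\label{sec.fourier}

In this subsection, an \emph{average over $x_i$} is taken with respect to $\mu_i$. Since $\dist(y,2\pi\Z)^2\le C(1-\cos y)$ and $1-|\phi_i|^2\le\psi_i$, for every $t>0$ we have
\begin{equation}\label{eq.near}
\E\dist(X_i-x_i,2\pi t\Z)^2\le Ct^2\psi_i(1/t)\quad\mbox{on average over }x_i .
\end{equation}

Let $s\ge1$, and let $\Omega$ be a compact symmetric set of positive measure on which $\psi\le s$. Put $t=1/\max\Omega$ and $\omega=t|\Omega|\le2$. Given $x_i$, write
\[
X_i-x_i=2\pi tZ_i+W_i,\qquad Z_i\in\Z,\quad-\pi t<W_i\le\pi t .
\]

\begin{lemma}\label{lem.rank}
There are a set $\mathcal Z\subset\Z$ containing $0$ and an injection $r:\mathcal Z\to\{0,1,\dots\}$ with $r(0)=0$ such that the numbers
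\[
d_i=\pr(Z_i\notin\mathcal Z)+\omega^2\E\big(r(Z_i)^2;Z_i\in\mathcal Z\big)+t^{-2}\E W_i^2
\]
satisfy $\sum d_i\le Cs$ on average over $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
Let $\xi$ be uniform on $\Omega$, and put $\|y\|^2=\E(1-\cos\xi y)$. The function $\|\cdot\|$ is subadditive and positive off zero, and $\|y\|\le|y|/t$. Let $\mathcal Z=\{z:\|2\pi tz\|^2\le\frac12\}$. The density of $t\xi$ modulo $1$ is at most $2/\omega$, so Parseval's identity gives $|\mathcal Z|\le8/\omega$.

Let $r$ number the elements of $\mathcal Z$ as $0,1,\dots$ in order of increasing $\|2\pi tz\|$. For $0\ne z\in\mathcal Z$ put $j=\lfloor2^{-1/2}/\|2\pi tz\|\rfloor\ge1$. The $j$-fold sumset of $\{z':r(z')\le r(z)\}$ lies in $\mathcal Z$ and has more than $jr(z)$ elements. Thus $\omega r(z)\le C\|2\pi tz\|$, and
\[
d_i\le C\E\|2\pi tZ_i\|^2+t^{-2}\E W_i^2\le C\E\|X_i-x_i\|^2+Ct^{-2}\E W_i^2 .
\]
The average of $\E\|X_i-x_i\|^2$ over $x_i$ is $\E(1-|\phi_i(\xi)|^2)\le\E\psi_i(\xi)$. For the other term use (\ref{eq.near}) and $1/t\in\Omega$.
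\end{proof}

\begin{lemma}\label{lem.level}
For large $N$ we have $\omega\sqrt V\le C(\Lambda+t)se^{s/8}$. If moreover $\Omega\subset[-A/L,A/L]$ with $A\ge1$, then $|\Omega|\le CAse^{s/8}M^*/L$.
\end{lemma}

\begin{proof}
Choose $x_i$ with $\sum d_i\le Cs$, and put $H=\Lambda+2\pi t$. By the \emph{cell} $z$ of $X_i$ we mean the measure $\pr(W_i\in\cdot\,,Z_i=z)$. By (A1), placing cells at distinct multiples of $H$, with weights at most one, preserves the constraints. Let $s_i$ be the mean of $\psi_i$ over $\Omega$, so that $\sum s_i\le s$. We define measures $\nu_i$ in three cases.

Suppose $d_i\le\frac12$. Place each cell $z\in\mathcal Z$ at $2Hr(z)$. Supply the missing mass, which is at most $d_i$, by a multiple of the resulting measure shifted by $H$. Then $\int y^2d\nu_i\le CH^2d_i/\omega^2$ and $\int\dist(y,H\Z)^2d\nu_i\le2t^2d_i$.

Suppose $d_i>\frac12$ and $s_i\le s/8$. There are at most $Cs$ such indices. Let $a$ be the mass of the heaviest cell, and let $X_i'$ be an independent copy of $X_i$. By Jensen's inequality and the formula for the Fej\'er kernel,
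\[
\frac\omega4e^{-s_i}\le\frac t2\int_{-2/t}^{2/t}\Big(1-\frac{t|\xi|}2\Big)|\phi_i(\xi)|^2d\xi
=\E\frac{\sin^2((X_i-X_i')/t)}{((X_i-X_i')/t)^2}\le Ca .
\]
Form a probability measure from $\lceil1/a\rceil$ equally weighted copies of this cell, placed at $H,2H,\dots$. Then $\int y^2d\nu_i\le CH^2e^{s/4}/\omega^2$ and $\int\dist(y,H\Z)^2d\nu_i\le\pi^2t^2$.

For the remaining indices, of which there are fewer than eight, let $\nu_i=0$.

The sequence $\nu$ is admissible with defect at most $8$, and $B(\nu)\le CH\sqrt s\,e^{s/8}/\omega$. So (\ref{eq.V}) gives the first claim. If $2\pi t>\Lambda$, then $H/\omega\le4\pi/|\Omega|$, and the last bound in (\ref{eq.test}) gives the second claim. Otherwise $H\le2\Lambda$, and we use (\ref{eq.test}) with $h=H$ and $\sigma=C\sqrt s\,t$. Since $t\ge L/A$, Lemma~\ref{lem.theta} gives $\theta(H,\sigma)\ge cHL/(A\sqrt s\,t)$, and the second claim follows again.
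\end{proof}

Summing over the sets $\{j-1\le\psi<j\}$, we obtain, for all $A\ge1$ and $s\ge0$,
\begin{equation}\label{eq.int}
\int_{|\xi|\le A/L,\ \psi(\xi)\ge s}|\phi(\xi)|\,d\xi\le CAe^{-s/4}M^*/L .
\end{equation}
By (F1), $Q\le CM^*$. Applying this to the relaxed constraints of Corollary~\ref{cor.relax} gives the following.

\begin{corollary}\label{cor.apriori}
A sum $S'$ of nearly admissible, finitely supported variables eventually satisfies $\conc(S',L)\le CM^*$.
\end{corollary}

\subsection{Closing the gaps}\label{sec.gaps}

For $R>0$ let $g_R(y)=e^{-|y|/R}/(2R)$ and $\kappa_R=\max_x\E g_R(S-x)$. Also put $\Delta_R(y)=2R(1-e^{-y/(2R)})$. For $y\ge0$ and $0<T\le R$ we have
\begin{equation}\label{eq.delta}
\Delta_R(y)\ge(1-T/R)\min(y,T).
\end{equation}

\begin{lemma}\label{lem.gaps}
Let $R\ge L$, not necessarily fixed, and suppose that $L\kappa_R/M^*$ is bounded away from zero. Then there are measures $\nu_i\le\mu_i$ with defect $o(N)$ and the following property. Let $a>0$ and $\nu_i'\le\nu_i$, and suppose that functions $f_i$ satisfy
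\[
0\le f_i(y')-f_i(y)\le a\Delta_R(y'-y)
\]
for consecutive points $y<y'$ of $\supp\nu_i'$. Then the sequence $\nu''$ of images of $\nu_i'$ under $f_i$ satisfies
\[
B(\nu'')\le\frac{(1+o(1))\,a}{\sqrt{2\pi}\,\kappa_R}+o(\sqrt V).
\]
\end{lemma}

\begin{proof}
Consider all probability measures $\tilde\mu_i$ on $\supp\mu_i$ and numbers $p_i\in[0,1]$ such that $(1-p_i)\tilde\mu_i\le\mu_i$ and $\sum p_i\le\sqrt N$. Let $\tilde S$ be the sum of independent variables $\tilde X_i$ with these laws, and let $\kappa=\max_x\E g_R(\tilde S-x)$. On this compact set, maximize
\[
\log\kappa-\beta\sum_i p_i,\qquad\beta=N^{-1/4}.
\]
By Corollary~\ref{cor.apriori} we always have $\kappa\le CM^*/L=O(\kappa_R)$. Comparison with the original laws shows that at the maximum $\kappa\ge\kappa_R$ and $\sum p_i=O(N^{1/4})$. In particular, the constraint on $\sum p_i$ is not active. Put $\nu_i=(1-p_i)\tilde\mu_i$.

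Let $x$ attain $\kappa$, and set $u_i(y)=\E g_R(\tilde S-\tilde X_i+y-x)$. For $y\in\supp\tilde\mu_i$ and small $\epsilon>0$, we may replace $\tilde\mu_i$ by $(\tilde\mu_i-\epsilon\delta_y)/(1-\epsilon)$, increasing $p_i$ by at most $\epsilon$. The new value of $\kappa$ is at least $(\kappa-\epsilon u_i(y))/(1-\epsilon)$. Maximality forces $u_i(y)\ge(1-\beta)\kappa$. From the form of $g_R$ it follows that
\[
u_i(y+z)\ge(1-\beta)\kappa e^{-|z|/R}\qquad(y\in\supp\tilde\mu_i,\ z\in\R).
\]
Let $F_i$ be a primitive of $au_i/((1-\beta)\kappa)$. Integrating from both ends of a gap, we get $F_i(y')-F_i(y)\ge a\Delta_R(y'-y)$ for all $y<y'$ in $\supp\tilde\mu_i$. Hence $f_i$ is a $1$-Lipschitz function of $F_i$.

Replace $F_i(\tilde X_i)$ by the nearest point of the interval of radius $2D$ about its median. Let $m_i$ be the mean of the result, and let $T_i$ be the result minus $m_i$. As $m_i$ is within $D$ of the median, $|T_i|\ge\min(|F_i(\tilde X_i)-m_i|,D)$. Thus $B(\nu'')\le\tau$, where $\tau^2=\sum\Var T_i$. Moreover $\Cov(F_i(\tilde X_i),T_i)\ge\Var T_i$, since $T_i$ and $F_i(\tilde X_i)-T_i$ are both non-decreasing in $\tilde X_i$.

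The variable $U=\int_{-\infty}^{\tilde S-x}g_R$ lies in $[0,1]$, and $\E(U\mid\tilde X_i)$ equals $(1-\beta)\kappa F_i(\tilde X_i)/a$ plus a constant. By (F2),
\[
\frac{(1-\beta)\kappa}{a}\,\tau^2\le\E\Big(U\sum_iT_i\Big)\le\E\max\Big(\sum_iT_i,0\Big)\le\frac\tau{\sqrt{2\pi}}+CD .
\]
It follows that $\tau\le a/((1-\beta)\sqrt{2\pi}\kappa)+CD$.
\end{proof}

\begin{corollary}\label{cor.smooth}
For fixed $K\ge2$ we have $L\kappa_{K\Lambda}\le(1+2/K+o(1))M^*$.
\end{corollary}

\begin{proof}
We may assume $L\kappa_{K\Lambda}\ge M^*$. Apply Lemma~\ref{lem.gaps} with $R=K\Lambda$ and $\nu_i'=\nu_i$, and let $f_i$ replace each gap $y$ by $\min(y,\Lambda)$. By (\ref{eq.delta}) we can take $a=1+2/K$. The images are admissible by (A2), so (\ref{eq.test}) applies.
\end{proof}

\subsection{Choosing the scale}

From now on we suppose that Lemma~\ref{lem.upper} fails. Along a subsequence we then have
\begin{equation}\label{eq.contra}
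Q\ge(1+\delta_0)M^*\quad\mbox{for a fixed }\delta_0>0 .
\end{equation}

\begin{lemma}\label{lem.scale}
After changing $L$, decreasing $\delta_0$ and rescaling, we may assume that (\ref{eq.contra}) holds with $L=1$, and that $\psi(1/t_0)=O(1)$ for numbers $t_0$ that have a finite positive limit.
\end{lemma}

\begin{proof}
Fix $\epsilon$ small in terms of $\delta_0$. Take $\chi$ from (F3), with Fourier transform supported in $[-A,A]$, $A\ge1$. For a large fixed $s$, let $1/t_0$ be the largest element of $\{|\xi|\le A/L:\psi(\xi)\le s\}$. Put $f(x)=\E\chi((S-x)/L)$, and choose $x$ with $f(x)\ge Q$. Fourier inversion and (\ref{eq.int}) give $|f(x+y)-f(x)|\le CA(e^{-s/4}+|y|/t_0)M^*$. For $s$ large enough, therefore,
\begin{equation}\label{eq.flat}
f(x+y)\ge Q-(\epsilon+CA|y|/t_0)M^*\qquad(y\in\R).
\end{equation}

Suppose $t_0/\Lambda\to\infty$ along a subsequence. Integrating (\ref{eq.flat}) against $g_{K\Lambda}$ gives $(1+\epsilon)L\kappa_{K\Lambda}\ge Q-(\epsilon+o(1))M^*$. For large fixed $K$ this contradicts (\ref{eq.contra}) and Corollary~\ref{cor.smooth}. So $t_0=O(\Lambda)$.

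Fix $\epsilon'\in(0,1)$ with $CA\epsilon'\le\epsilon$ and $\epsilon't_0\le\Lambda$. Put $k=\max(1,\lfloor\epsilon't_0/L\rfloor)$. Then $kL\le\Lambda$ and $\epsilon't_0/2\le kL\le At_0$. If $k>1$, averaging (\ref{eq.flat}) over $0\le y\le kL$ gives
\[
(1+\epsilon)\,\conc(S,kL)\ge k(Q-2\epsilon M^*).
\]
Replacing $L$ by $kL$ multiplies $M^*$ by at most $k$ and leaves $N$ unchanged. So (\ref{eq.contra}) persists with $\delta_0/2$. Finally, rescale and pass to a subsequence.
\end{proof}

We keep these assumptions until the end of the paper. Note that now $\Lambda\ge1$. The next lemma shows that the smoothed density does not drop between the scales $1$ and $\Lambda$.

\begin{lemma}\label{lem.middle}
If $K$ is fixed and $R\to\infty$, then $\kappa_R\le\kappa_{K\Lambda}+o(M^*)$.
\end{lemma}

\begin{proof}
The Fourier transform of $g_R$ is $\hat g_R(\xi)=(1+R^2\xi^2)^{-1}$. For $R\ge R'$, the ratio $\hat g_R/\hat g_{R'}$ is a convex combination of $1$ and $\hat g_R$. Hence $\kappa_R$ is non-increasing in $R$, and we may assume $R<K\Lambda$. Then $\Lambda\to\infty$, and
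\[
\kappa_R-\kappa_{K\Lambda}\le\int|\phi(\xi)|\min\big(1,(K\Lambda\xi)^2,(R\xi)^{-2}\big)\,d\xi .
\]
Fix $\epsilon>0$ and $s\ge1$. By (\ref{eq.int}), the range $|\xi|\le\epsilon/(K\Lambda)$ contributes at most $C\epsilon^2M^*$. The range $|\xi|\ge R^{-1/2}$ contributes $O(M^*/R)$, where for $|\xi|>1$ we sum over dyadic values of $A$. In the rest, the set where $\psi>s$ contributes at most $Ce^{-s/4}M^*$. So it suffices to prove that $|\Omega|=o(M^*)$ for
\[
\Omega=\{\xi:\ \epsilon/(K\Lambda)\le|\xi|\le R^{-1/2},\ \psi(\xi)\le s\}.
\]

Assume $|\Omega|>0$ and use the notation of Lemma~\ref{lem.rank}. We have $t\to\infty$ and $t=O(\Lambda)$, so $\omega\to0$ by Lemma~\ref{lem.level}. The variables are close to two lattices of very different spans, and we merge these into one. Write also $X_i-x_i=2\pi t_0Z_i'+W_i'$, with $Z_i'$ integer and $-\pi t_0<W_i'\le\pi t_0$. By Lemma~\ref{lem.rank} and (\ref{eq.near}), we can choose $x_i$ so that $\sum(d_i+\E W_i'^2)=O(1)$.

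Let $\eta\to0$ so slowly that $\eta t\to\infty$ and $\eta^{-2}=o(N)$. Discard the values with $Z_i\notin\mathcal Z$ or $|W_i|>\eta t$. The defect is $O(\eta^{-2})$. Let $J_i$ be $Z_i'$ minus a nearest integer to $tZ_i/t_0$. For the retained values, $|J_i|\le J:=\lceil\eta t/t_0\rceil$. If $Z_i=0$, then also $|J_i|\le|W_i|/(\pi t_0)$. Send each retained value to
\[
2\Lambda\big(3Jr(Z_i)+J_i\big)+W_i' .
\]
The integer in brackets determines $Z_i$ and $J_i$, and hence $Z_i'$. So the images $\nu$ are admissible by (A1). They satisfy $B(\nu)=O(\Lambda(J/\omega+t))$.

Apply (\ref{eq.test}) with $h=2\Lambda$ and $\sigma=O(1)$. By Lemma~\ref{lem.theta}, $\theta(h,\sigma)/\Lambda$ is bounded away from zero. Therefore $1/M^*=O(\eta t/\omega+t)$, that is, $|\Omega|=O((\eta+\omega)M^*)=o(M^*)$.
\end{proof}

\subsection{Pairs of atoms}

We need a law of large numbers that holds on the rare event that $S$ lies in a given unit interval.

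\begin{lemma}\label{lem.lln}
Let $(X_i,\zeta_i)$ be independent pairs with $0\le\zeta_i\le1$. Put $\zeta=\sum\zeta_i$, and suppose $P=\E\zeta\to\infty$. Then
\[
\E\big(|\zeta/P-1|;\ S\in I\big)=o(Q)\quad\mbox{uniformly over intervals }I=(x,x+1].
\]
\end{lemma}

\begin{proof}
Fix a positive integer $j$. By Corollary~\ref{cor.apriori}, omitting any $j$ summands leaves a sum $S'$ with $\conc(S',1)\le CQ$. The sum of $\zeta_{i_1}\cdots\zeta_{i_j}$ over ordered tuples of distinct indices is at least $\max(\zeta-j,0)^j$. Hence
\begin{equation}\label{eq.mom}
\E\big(\max(\zeta-j,0)^j;\ S\in I\big)\le CP^jQ .
\end{equation}
For fixed $\epsilon\in(0,1)$ this gives $\pr(\zeta>(1+\epsilon)P,\,S\in I)\le C(1+\epsilon-o(1))^{-j}Q$.

Next, reweight the law of each pair by $1-j\zeta_i/P$ and normalize. The new summands are nearly admissible, with $\sum p_i=j$. Thus
\[
\E\Big(\prod_i(1-j\zeta_i/P);\ S\in I\Big)\le Ce^{-j}Q .
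\]
The product is at least $(1-j/P)^\zeta$, so $\pr(\zeta<(1-\epsilon)P,\,S\in I)\le Ce^{-\epsilon j+o(1)}Q$.

Since $j$ is arbitrary, both probabilities are $o(Q)$. The lemma follows by the Cauchy--Schwarz inequality and (\ref{eq.mom}) with $j=2$.
\end{proof}

For $U\subset(0,\infty)$, consider weights $b_i(y,y')\ge0$ on the pairs with $y'-y\in U$ such that
\[
\sum_{y,y'}b_i(y,y')(\delta_y+\delta_{y'})\le\mu_i\quad\mbox{for every }i .
\]
Let $m(U)$ be the largest possible total weight, summed over all $i$. The function $m$ is monotone and subadditive. If we subtract an optimal system of pairs from $(\mu_i)$, then no two remaining atoms of the same measure are at a distance in $U$. We call this \emph{removing the distances in $U$}. It creates a defect $2m(U)$.

Translate so that $\pr(0<S\le1)=Q$, and put $G(x)=\pr(S\le x)/Q$.

\begin{lemma}\label{lem.shift}
Let $0<a\le a'$ and $z\le x$ be bounded sequences. If $m([a,a'])\to\infty$, then
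\begin{align}
G(x+a)-G(x)&\le G(z+a')-G(z)+o(1),\label{eq.s1}\\
G(x+a')-G(x)&\ge G(z+a)-G(z)-o(1).\label{eq.s2}
\end{align}
\end{lemma}

\begin{proof}
Take optimal weights, and generate $X_i$ together with a mark. With probability $b_i(y,y')$ it equals $y$ and is marked as the lower end of $(y,y')$. With the same probability it equals $y'$ and is marked as the upper end. Otherwise it is unmarked. Let $\zeta^-$ and $\zeta^+$ count the lower and the upper marks. Both have mean $m([a,a'])$.

Switching one summand from the lower to the upper end of its pair preserves probabilities, and increases $S$ by a number in $[a,a']$. Therefore
\[
\E(\zeta^+;z+a'<S\le x+a)\le\E(\zeta^-;z<S\le x)\le\E(\zeta^+;z+a<S\le x+a').
\]
Now apply Lemma~\ref{lem.lln} to $\zeta^+$ and to $\zeta^-$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem.upper}}

We derive a contradiction from (\ref{eq.contra}). The measures $dG$ give mass at most one to every interval $(x,x+1]$. Pass to a subsequence along which they converge vaguely to a measure $\mu_\infty$, and $m(U)/N$ converges in $[0,\infty]$ for every open interval $U$ with rational ends.

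Call $a>0$ \emph{frequent} if the latter limit is positive for every such $U$ containing $a$. If a compact set $U\subset(0,\infty)$ contains no frequent point, then $m(U)=o(N)$. If $a$ is frequent, then $\mu_\infty$ is invariant under translation by $a$. This follows from Lemma~\ref{lem.shift}, applied to intervals shrinking slowly to $a$.

By (\ref{eq.near}) and Chebyshev's inequality, for suitable $x_i$ the total mass at any fixed positive distance or more from the lattices $x_i+2\pi t_0\Z$ is $O(1)$. So every frequent point is a multiple of $2\pi\lim t_0$. There are thus two cases. In the \emph{isolated case} there is no frequent point. In the \emph{lattice case} the frequent points generate a group $h_0\Z$ with $h_0>0$.

\medskip
\emph{Step 1: the period in the lattice case.}
The limit $h_0$ is not precise enough for our purpose, because $\lceil1/h\rceil$ is discontinuous. Fix a small $\delta>0$. Fix an integer $\ell_0\ge1/\delta$ such that
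\[
\mathcal L=\{\ell\le\ell_0:\ \ell h_0\mbox{ is frequent}\}
\]
has greatest common divisor $1$. Put $U_\ell=[\ell h_0-\eta,\ell h_0+\eta]$ for $1\le\ell\le\ell_0$, where $\eta\to0$ so slowly that
\begin{equation}\label{eq.r1}
m\Big([\eta,(\ell_0+\tfrac12)h_0]\setminus\bigcup_\ell U_\ell\Big)=o(N).
\end{equation}
Then $m(U_\ell)/N$ is bounded away from zero for $\ell\in\mathcal L$.

Let $h$ be the largest number such that $m(\bigcup_\ell(U_\ell\cap[\ell h,\infty)))\ge\sqrt N$. It exists because the supports are finite. We have $|h-h_0|\le\eta$ and
\begin{equation}\label{eq.r2}
m\Big(\bigcup_\ell\big(U_\ell\cap(\ell h,\infty)\big)\Big)<\sqrt N .
\end{equation}
It follows that $m([\ell h_0-\eta,\ell h])\to\infty$ for each $\ell\in\mathcal L$. Along a subsequence we also have $m([\ell_1h,\ell_1h_0+\eta])\to\infty$ for some fixed $\ell_1\le\ell_0$.

Let $u=\mu_\infty((0,h_0])$, and let $x$ be any bounded sequence. Use Lemma~\ref{lem.shift} with a fixed $z\le x$ that is not an atom of $\mu_\infty$. We obtain
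\[
G(x+\ell_1h)-G(x)\le\ell_1u+o(1),\qquad G(x+\ell h)-G(x)\ge\ell u-o(1)\quad(\ell\in\mathcal L).
\]
Going from $x$ to $x+\ell\ell_1h$ by steps of either length, we see that the second inequality is an equality up to $o(1)$. Since $\gcd\mathcal L=1$,
\begin{equation}\label{eq.period}
G(x+h)-G(x)=u+o(1)\quad\mbox{for every bounded sequence }x .
\end{equation}

\medskip
\emph{Step 2: clusters.}
In the lattice case write $1=kh+\rho$ with $0<\rho\le h$. We may assume that the integer $k$ is fixed. By (\ref{eq.period}),
\[
1=G(1)-G(0)=ku+G(\rho)-G(0)+o(1).
\]
We claim that $G(\rho)-G(0)$ is eventually bounded away from zero. Otherwise $ku=1\ge kh_0$. For fixed $R$ we have $\liminf\kappa_R/Q\ge\int g_R\,d\mu_\infty$, and this integral tends to $u/h_0\ge1$ as $R$ grows. So $Q\le(1+o(1))\kappa_R$ for some $R\to\infty$. By Lemma~\ref{lem.middle} and Corollary~\ref{cor.smooth}, this contradicts (\ref{eq.contra}).

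It follows that $m([\epsilon\rho,\eta])=O(1)$ for each fixed $\epsilon>0$. Indeed, otherwise (\ref{eq.s1}), with $z$ as above, would give $G(x+\epsilon\rho)-G(x)\to0$ along a subsequence for all bounded $x$. Adding $\lceil1/\epsilon\rceil$ such increments would give $G(\rho)-G(0)\to0$. Hence there is $\eta'\in(0,\eta]$ with $\eta'=o(\rho)$ and $m([\eta',\eta])=o(N)$.

Remove the distances in the union of $[\eta',\eta]$ and the sets in (\ref{eq.r1}) and (\ref{eq.r2}). The defect is $o(N)$. Every distance $y$ between two remaining atoms of one summand satisfies
\begin{equation}\label{eq.types}
y<\eta',\quad\mbox{or}\quad y\in U_\ell\cap(0,\ell h]\mbox{ for some }\ell\le\ell_0,\quad\mbox{or}\quad y>(\ell_0+\tfrac12)h_0 .
\end{equation}

In the isolated case put $\rho=1$. Choose $\eta'\to0$ with $m([\eta',1/\eta'])=o(N)$, and remove the distances in $[\eta',1/\eta']$.

In both cases, being at distance less than $\eta'$ is an equivalence relation on the remaining atoms of each summand. Call its classes \emph{clusters}. Partition $\supp\mu_i$ into these clusters and single points. Let $\mathcal G$ be the $\sigma$-field that records which part contains each $X_i$, and put
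\[
W_i=X_i-\E(X_i\mid\mathcal G),\qquad W=\sum_iW_i,\qquad\sigma^2=\sum_i\E W_i^2 .
\]
We have $|W_i|\le\eta'\to0$, so conditioning on $\mathcal G$ gives $|\phi_i(1/t_0)|\le1-c\,\E W_i^2/t_0^2$. By Lemma~\ref{lem.scale}, $\sigma=O(1)$.

\medskip
\emph{Step 3: the Gaussian blur.}
Let $f(y)=\#\{j\in\Z:0<y-jh\le1\}$ in the lattice case, and $f=\mathbf 1_{(0,1]}$ in the isolated case. Put $\bar f=\sup_x\E f(x+\sigma\gamma)$. This number is bounded, and bounded away from zero. We claim that for fixed $R\ge1$,
\begin{equation}\label{eq.blur}
\E\big(f(S)g_R(S)\big)\le\big(\bar f+O(1/R)+o(1)\big)\kappa_R+o(Q),
\end{equation}
where the constant in $O(1/R)$ does not depend on $R$.

If $\sigma=O(\eta')$, then $\sigma=o(\rho)$. As $f$ takes its maximum on $(0,\rho]$, we have $\max f=\bar f+o(1)$, and (\ref{eq.blur}) is immediate.

Suppose $\sigma/\eta'\to\infty$. Apply Lemma~\ref{lem.lln} with $\zeta_i=\E(W_i^2\mid\mathcal G)/\eta'^2$. It gives an event $E\in\mathcal G$ on which $\Var(W\mid\mathcal G)=(1+o(1))\sigma^2$, and for which $\pr(E^c,\,x<S\le x+1)=o(Q)$ uniformly in $x$. So $E^c$ contributes $o(Q)$ to the left side of (\ref{eq.blur}).

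On $E$, by (F2), the conditional distribution function of $W$ is uniformly within $o(1)$ of that of $\sigma\gamma$. Also $\E(e^{2|W|}\mid\mathcal G)=O(1)$ on $E$, since the $W_i$ are conditionally independent, centred and bounded by one. The step function $f$ is bounded and has $O(1)$ jumps in each unit interval. Hence $\E(f(S)\mid\mathcal G)\le\bar f+o(1)$ on $E$. Finally, $S-W$ is $\mathcal G$-measurable, and $g_R(S)/g_R(S-W)$ lies between $e^{-|W|/R}$ and $e^{|W|/R}$. Therefore, on $E$,
\[
\E\big(f(S)g_R(S)\mid\mathcal G\big)\le\big(\bar f+O(1/R)+o(1)\big)\,\E\big(g_R(S)\mid\mathcal G\big).
\]
Taking expectations proves (\ref{eq.blur}).

\medskip
\emph{Step 4: reassembling the clusters.}
In each case we will apply Lemma~\ref{lem.gaps} with a suitable $R$. Let $\nu_i'$ be the restriction of the resulting $\nu_i$ to the union of the clusters. The defect is still $o(N)$. For each $i$, list the clusters that meet $\supp\nu_i'$ from left to right, and let $c_1<c_2<\cdots$ be their means under $\mu_i$.

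We will choose a span $h'\le2\Lambda$ and increasing integers $z_j$, and move a point $y$ of the $j$th cluster to
\begin{equation}\label{eq.move}
h'z_j+(y-c_j).
\end{equation}
Since $\nu_i'\le\mu_i$, the mean square distances of the images to $h'\Z$ sum to at most $\sigma^2$. Lemma~\ref{lem.gaps} will be applied to $f_i(y)=h'z_j$. By Minkowski's inequality, the terms $y-c_j$ increase $B(\cdot)$ by at most $\sigma=o(\sqrt V)$.

\smallskip
\emph{The isolated case.} The left side of (\ref{eq.blur}) is at least $e^{-1/R}Q/(2R)$, so
\[
Q\le(1+O(1/R)+o(1))\,2R\bar f\kappa_R .
\]
Take a large fixed $R$, $h'=2\Lambda$ and $z_j=j$. The images under (\ref{eq.move}) are admissible by (A1). The gaps between clusters tend to infinity, so we can use $a=(1+o(1))\Lambda/R$ in Lemma~\ref{lem.gaps}. As $\theta(2\Lambda,\sigma)\ge2\Lambda\bar f$, inequality (\ref{eq.test}) gives $M^*\ge(1-o(1))2R\bar f\kappa_R$. This contradicts (\ref{eq.contra}).

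\smallskip
\emph{The lattice case.} Here $\bar f=\theta(h,\sigma)/h$. By (\ref{eq.period}), $\pr(jh<S\le jh+1)=(1+o(1))Q$ for each fixed $j$. Since $\sum_jg_R(jh_0)\ge1/h_0$, the left side of (\ref{eq.blur}) is at least $(e^{-1/R}-o(1))Q/h$. Let $R\to\infty$ slowly and use Lemma~\ref{lem.middle}. For every fixed $K$ we get
\begin{equation}\label{eq.final}
Q\le(1+o(1))\,\theta(h,\sigma)\,\kappa_{K\Lambda}.
\end{equation}

Put $T=2\Lambda+h$, and fix $K$ such that $R=K\Lambda\ge T/\delta$. Lemma~\ref{lem.gaps} applies to this $R$, by (\ref{eq.final}) and the boundedness of $\theta(h,\sigma)$. Take
\[
h'=\min(h,2\Lambda),\qquad z_1=0,\qquad z_{j+1}-z_j=\big\lceil\min(c_{j+1}-c_j,2\Lambda)/h\big\rceil .
\]
Then $h'(z_{j+1}-z_j)\ge\min(c_{j+1}-c_j,2\Lambda)$. Under (\ref{eq.move}), the distance between two points therefore either does not decrease or is at least $2\Lambda-2\eta'\ge\Lambda$. So the images are admissible by (A2).

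It remains to bound the cost of rounding. The number $d=c_{j+1}-c_j$ is an average of distances between points of two clusters. These distances differ from each other by at most $2\eta'$, so they all have the same type in (\ref{eq.types}). If they lie in $U_\ell\cap(0,\ell h]$, then $h\lceil d/h\rceil\le\ell h=(1+o(1))d$. Otherwise $d>\ell_0h$, and $h\lceil d/h\rceil\le(1+\delta)d$. In either case, eventually
\[
h(z_{j+1}-z_j)\le(1+\delta)\min(d,T).
\]
The gap between the two clusters is at least $d-2\eta'=(1-o(1))d$. By (\ref{eq.delta}) we can thus use $a=(1+C\delta)h'/h$ in Lemma~\ref{lem.gaps}. By Lemma~\ref{lem.theta}, $\theta(h',\sigma)\ge(h'/h)\theta(h,\sigma)$. Now (\ref{eq.test}) and (\ref{eq.final}) give
\[
M^*\ge\frac{1-o(1)}{1+C\delta}\,\theta(h,\sigma)\,\kappa_{K\Lambda}\ge\frac{1-o(1)}{1+C\delta}\,Q .
\]
For $C\delta<\delta_0$ this contradicts (\ref{eq.contra}). Lemma~\ref{lem.upper} is proved. \qed

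\end{document}
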